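# Partial barriers and flux in symplectic maps beyond normal hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cantorus of a 2D symplectic map gives rise to a partial barrier to chaotic transport. For 4D maps, Firmbach, Bäcker, and Ketzmerick proposed an analogous barrier based on a normally hyperbolic invariant manifold (NHIM) and computed its flux numerically. We prove that this barrier exists and that it does not need normal hyperbolicity. It survives coupling to any number of arbitrarily chaotic degrees of freedom, for a range of couplings $\xi$ that does not depend on their dynamics. Its flux is minimal among all barriers that respect the order of the cantorus. We derive an exact flux formula that uses no invariant manifold and obtain the coefficient of $\xi^2$ explicitly. When the transverse dynamics is dominated, we recover the NHIM flux and prove exponential convergence of its periodic approximations. The hypotheses involve only the 2D map, and we verify them for the golden cantorus at kicking strength $1.75$.

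> Partial barriers slow down the exchange between chaotic regions of phase space. In higher dimensions they are usually built on smooth invariant manifolds, which can break when the remaining degrees of freedom are strongly chaotic. Here each orbit is instead compared with a cantorus driven by that orbit's own transverse motion. This gives a barrier, a turnstile, and a flux formula whether or not such manifolds exist.

## I. Introduction

In a 2D twist map the gaps of a hyperbolic cantorus can be closed by arcs of its stable and unstable manifolds. Orbits cross the resulting partial barrier through one turnstile. In the simplest case the flux is the action difference $\Delta W$ between a minimax and a minimizing orbit [1–3].

Firmbach, Bäcker, and Ketzmerick [4] extended this picture to the 4D standard map with a free rotor as second degree of freedom. They introduced the cantorus-NHIM, a deformation of the product of a cantorus with the phase space of the rotor. Applying the flux formula of Lomelí and Meiss [5] to periodic NHIMs, they found numerically that the flux converges with the period and grows quadratically with the coupling. The persistence of the cantorus-NHIM is stated there as an expectation. The barrier has since been used to study quantum transport [6].

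This approach needs the dynamics along the NHIM to be weaker than the expansion normal to it [7]. Without this rate condition an invariant set still persists [8–10], but it need not be a manifold over which a form can be integrated. To our knowledge, no cantorus barrier or flux formula has been available in that regime.

In this paper we construct the barrier for arbitrary transverse dynamics in any dimension (Theorem 1). We give an exact formula for its flux (Theorem 2) and determine the quadratic term in the coupling (Theorem 3). Finally, we prove the persistence and convergence proposed in Ref. [4] (Theorem 4).

Our starting point resembles the moving dividing surface of Bartsch, Hernandez, and Uzer [11], which is attached to a driven saddle for each realization of an external noise. Here a whole cantorus is driven, and the orbit itself generates the driving. We also use the description of hyperbolicity by a phonon gap [12] and the symbolic construction of cantori [13].

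The paper is organized as follows. Section II introduces the system and the hypotheses. In Sec. III we construct the barrier and in Sec. IV we determine its flux. Section V treats NHIMs, and Sec. VI gives a summary and outlook. Appendix A contains the basic estimates, and Appendix B verifies the hypotheses for the standard map.

## II. System and cantorus

### A. System

Let $\mathbb T=\mathbb R/\mathbb Z$, $(q_1,p_1)\in\mathbb T\times\mathbb R$, and $(q_2,p_2)\in\mathbb T^{2d}$. We consider the map $f$ given by $q'=q+p$, $p'=p-\nabla V(q')$, with

$$V=U_1(q_1)+U_2(q_2)+\xi W(q_1,q_2),\qquad \int W\,dq_2=0. \tag{1}$$

All three functions are periodic and $C^3$. A nonzero mean of $W$ can be absorbed in $U_1$. The 4D standard map has $d=1$, $U_i=K_i\cos(2\pi q_i)/4\pi^2$, and $W=\cos(2\pi(q_1+q_2))/4\pi^2$.

Along the orbit of a point $z$, write $x_t\in\mathbb R$ for the lift of $q_1$ and $y_t$ for $q_2$. With $N(x)=2x-U_1'(x)$ and $g=-\partial_xW$,

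$$x_{t+1}+x_{t-1}=N(x_t)+\xi g(x_t,y_t), \tag{2}$$

$$y_{t+1}+y_{t-1}=2y_t-\nabla U_2(y_t)-\xi\,\partial_yW(x_t,y_t). \tag{3}$$

For each $t$, the variables $(x_t,x_{t+1},y_t,y_{t+1})$ are coordinates in which the invariant volume is Lebesgue measure. We write $\eta\in\mathbb T^{2d}$ for a pair of consecutive $y$ values. For a prescribed sequence $x$, let $Y(x,\eta)$ be the solution of Eq. (3) with $(y_0,y_1)=\eta$. The time shift is $(\sigma x)_t=x_{t+1}$.

### B. Cantorus

At $\xi=0$, Eq. (2) is a 2D map with formal action $S(x)=\sum_t[\frac12(x_{t+1}-x_t)^2-U_1(x_t)]$ and Hessian

$$(H(x)v)_t=N'(x_t)v_t-v_{t+1}-v_{t-1}.$$

A cantorus $\mathcal K$ is a closed, strictly ordered set of solutions, called *leaves*, which is invariant under shifts and integer translations. It has an irrational rotation number $\nu$, and its values $c_0$ form a Cantor set modulo 1. We assume:

**(H1)** All gaps of $\mathcal K$ are shifts and translates of the gap between two leaves $a<b$. We call $(a_0,b_0)$ the *principal gap*.

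**(H2)** There is $\gamma>0$ with $H(c)\ge\gamma$ for all $c\in\mathcal K$. For every sequence $a\le x\le b$, the restrictions of $H(x)$ to $t\ge1$ and to $t\le-1$ are also $\ge\gamma$.

For $s\in[a_0,b_0]$ there is then a unique sequence $X(s)$ between $a$ and $b$ that has $X_0=s$ and solves the equation at all $t\ne0$ (Appendix A). Its residual at $t=0$ is $R(s)=N(s)-X_1(s)-X_{-1}(s)$.

**(H3)** $R$ has exactly one zero $m_0$ in $(a_0,b_0)$, and $R'(m_0)<0$.

This is the usual single-turnstile situation. The sequence $m=X(m_0)$ is the minimax orbit, and $\Delta W=S(m)-S(a)$, with the difference taken term by term. Appendix B proves (H1)–(H3) for the standard map in two cases:

- $K_1=1.75$ and irrational $\nu\in(\frac38,\frac25)$, which includes the golden cantorus of Ref. [4];
- $K_1>2\pi$ and any irrational $\nu$.

For $c\in\{a,m,b\}$, let $G^{[t]}$ be the inverse of $H(c)$ restricted to $[t,\infty)$ if $t>0$, and to $(-\infty,t]$ if $t<0$. Put $G^{[0]}=G=H(c)^{-1}$. The Schur complement of $H(c)$ at site 0 is $R'(c_0)$. Hence $H(m)$ is invertible and $R'(c_0)=1/G_{00}$, which is positive for $a$ and $b$. We decrease $\gamma$ so that $\|H(m)^{-1}\|\le1/\gamma$ in $\ell^2$.

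Unless stated otherwise, constants depend only on $U_1$, $\mathcal K$, $\sup|g|$, and $\sup|\partial_xg|$. **They do not depend on $U_2$ or $d$.**

## III. Partial barriers for arbitrary transverse dynamics

### A. Motivation

For the 4D standard map with $K_2>K_1$, the expansion at the fixed point $q_2=p_2=0$ exceeds every expansion rate of the first map. The product of a cantorus with $\mathbb T^2$ is then not normally hyperbolic, even at $\xi=0$.

However, Eq. (2) makes sense for any sequence $y$, which we call a *forcing*. The size of the forcing term does not depend on how $y$ was produced. We therefore construct a barrier for every forcing and then evaluate it on the orbit's own history $y(z)$.

### B. Forced cantorus

Spaces of sequences carry the product topology. The following facts are proved in Appendix A.

**Lemma 1.** *There are $\delta,\kappa,\xi_0>0$ and a strip $J$ of intervals $J_t$ with the following properties for all $|\xi|\le\xi_0$ and all forcings $y$. The $J_t$ have bounded length and contain $[a_t,b_t]$ with a uniform margin much larger than $\xi_0$.*

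*(a) Each uncoupled solution $c$ with $\|H(c)^{-1}\|\le2/\gamma$ has a unique continuation $\hat c(y)$ that solves Eq. (2) within distance $\delta$ of $c$. It satisfies $|\hat c_t-c_t|\le C|\xi|$ and*

$$|\hat c_t(y)-\hat c_t(y')|\le C|\xi|\sum_se^{-\kappa|t-s|}\sup_x|g(x,y_s)-g(x,y_s')|. \tag{4}$$

*If two such solutions obey $|c_t-c'_t|\le\delta$ for $|t|\le k$, then for these $t$*

$$|\hat c_t(y)-\hat c'_t(y)|\le Ce^{-\kappa(k-|t|)}. \tag{5}$$

*(b) The continued leaves are strictly ordered in the same way as $\mathcal K$, and $\hat b_t-\hat a_t\le Ce^{-\kappa|t|}$.*

*(c) Maximum principle: Let two sequences solve Eq. (2) and lie in $J$ on an interval of sites not containing 0. Their difference there is a linear combination, with positive coefficients, of the differences at the adjacent sites.*

*(d) For $t\ge1$ and $s\in J_{t-1}$ there is a unique solution $X^{[t]}(s;y)$ in $J$ on $[t,\infty)$ with boundary value $s$ at $t-1$. It is continuous in $(s,y)$ and strictly increasing in $s$, and $\partial_sX^{[t]}_t$ lies between two positive constants. The mirror statement holds for $t\le-1$.*

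*(e) Let $X(s;y)$ join $X^{[1]}$ and $X^{[-1]}$ through $X_0=s$. The residual*

$$R_y(s)=N(s)+\xi g(s,y_0)-X_1(s;y)-X_{-1}(s;y)$$

*has exactly the zeros $\hat a_0<\hat m_0<\hat b_0$ in $J_0$. They are simple, and $R_y>0$ between the first two.*

### C. Partial barrier

Fix $y$. Fill the gap between $\hat a$ and $\hat b$ with the sequences $X(s;y)$, and fill every other gap with the corresponding shifted and translated sequences. Together with the continued leaves, they form an ordered family with exactly one member through each point $(t,x)$.

Let $\varphi_y(x)$ be the value at time 1 of the member through $(0,x)$. The function $\varphi_y$ is an increasing bijection and commutes with integer translations.

It is also jointly continuous in $(x,y)$, because its graph is closed and locally bounded. To see this, take a convergent sequence of members. If they lie in finitely many shifted gaps, Lemma 1(d) applies. Otherwise their distance from leaves at times 0 and 1 tends to zero along a subsequence by Lemma 1(b), and Lemma 1(a) applies.

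We now define

$$D(z)=x_1-\varphi_{y(z)}(x_0),\qquad \Lambda_c=\{z: x(z)=\hat c(y(z))\}. \tag{6}$$

The barrier is $\mathcal C=\{D=0\}$. Region I is $\{D\le0\}$ and region II is $\{D>0\}$.

**Theorem 1.** *Assume (H1)–(H3) and $|\xi|\le\xi_0$. For every $d$ and every $U_2$ the following holds.*

*(i) The sets $\Lambda_c$, $c\in\mathcal K$, are compact and pairwise disjoint, and each projects onto $\mathbb T^{2d}$. They lie in $\mathcal C$ and satisfy $f(\Lambda_c)=\Lambda_{\sigma c}$.*

*(ii) The closed set $\mathcal C$ separates large positive from large negative $p_1$. An orbit changes region only when it is in the continued principal gap. The flux $\Phi$ is the same in both directions.*

*Proof.* (i) For fixed $\eta$, the map $x\mapsto\hat c(Y(x,\eta))$ is continuous on the compact convex set of sequences within $\delta$ of $c$. By the Schauder–Tychonoff theorem it has a fixed point, which gives a point of $\Lambda_c$ over $\eta$. The other claims follow from the continuity, order, and uniqueness in Lemma 1.

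(ii) The function $D$ is continuous and $D-p_1$ is bounded, which gives the separation. Let $x^*$ be the member of the family through $(0,x_0)$. Then $z\in\mathrm{II}$ means $x_1>x_1^*$, and $f^{-1}z\in\mathrm{II}$ means $x_{-1}<x^*_{-1}$.

If $x^*$ solves Eq. (2) at $t=0$, then $x_1-x_1^*=x_{-1}^*-x_{-1}$, so the two conditions agree. Otherwise $x_0$ lies in the principal gap, and

$$(x_1-X_1)+(x_{-1}-X_{-1})=R_y(x_0),\qquad X=X(x_0;y). \tag{7}$$

The points that have just passed from I to II therefore form the set

$$E=\{\hat a_0<x_0<\hat b_0,\ \ x_1>X_1,\ \ x_{-1}\ge X_{-1}\},\qquad\Phi=\operatorname{vol}E. \tag{8}$$

Region II differs from $\{p_1>0\}$ by a finite volume, so both have the same net flux. For the latter set the net flux is the mean of $-\partial V/\partial q_1$, which vanishes. ∎

By Eq. (7), $E$ lies over $(\hat a_0,\hat m_0)$ and the reverse lobe lies over $(\hat m_0,\hat b_0)$. These are the two lobes of the turnstile.

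### D. Minimal flux

Let $\Omega_\uparrow$ be the set of $z$ with $x_0<\hat c_0$ and $x_1\ge\hat c_1$ for some leaf $\hat c=\hat c(y(z))$. These orbits overtake a leaf. Let $\Omega_\downarrow$ be defined by $x_0\ge\hat c_0$ and $x_1<\hat c_1$, so that the orbit falls behind a leaf. We have $\Omega_\uparrow\subset\mathrm{II}$ and $\Omega_\downarrow\subset\mathrm I$.

**Theorem 1 (continued).** *(iii) Every measurable region $\Omega$ that contains $\Omega_\uparrow$ and is disjoint from $\Omega_\downarrow$ has flux $\operatorname{vol}(\Omega\setminus f\Omega)\ge\Phi$.*

*Proof.* Points of $E$ with $x_{-1}=X_{-1}$ have bounded backward orbits that never return to $E$. By Poincaré recurrence they have zero volume.

For any other $z\in E$, let $(\tau_-,\tau_+)\ni0$ be the maximal interval on which $\hat a_t<x_t<\hat b_t$. Apply the maximum principle to $x-X$. It shows that this interval is finite and that $x\ge\hat b$ at both ends. Thus $f^{\tau_-}z\in\Omega_\downarrow$ and $f^{\tau_+-1}z\in\Omega_\uparrow$.

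Let $k$ be the first time after $\tau_-$ with $f^kz\in\Omega$. Then $k<\tau_+$ and $f^kz\in\Omega\setminus f\Omega$. The point $f^kz$ lies over the $k$-th image of the principal gap, so it determines $k$. Hence $z\mapsto f^kz$ is injective and preserves volume. ∎

Some restriction on $\Omega$ is necessary. Already in 2D, unrestricted curves through a cantorus can have smaller flux [14, 15].

## IV. Flux

### A. Flux formula

For $t\ge1$, set $u_t=1$ if the orbit is above $J$ at the first time $\tau\ge t$ with $x_\tau\notin J_\tau$. Otherwise set $u_t=0$. For $t\le-1$, set $u_t=0$ if the orbit is below $J$ at the last time $\tau\le t$ with $x_\tau\notin J_\tau$. Otherwise set $u_t=1$.

If $t\ge1$ and $x_{t-1}\in J_{t-1}$, the maximum principle gives

$$u_t=1\iff x_t>X^{[t]}_t(x_{t-1};y). \tag{9}$$

For $t\le-1$ the mirror statement holds with $\ge$.

Let $A_t$, $M_t$, $\hat A$, $\hat M$ be the indicator functions of $x_t>a_t$, $x_t>m_t$, $x_0>\hat a_0$, $x_0>\hat m_0$, respectively. With integrals over the lifted phase space, define

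$$T^a_t=\begin{cases}\int(A_{t-1}-A_t)(u_t-A_t),&t\ge1,\\ \int(\hat A-A_0)(u_1+u_{-1}-1),&t=0,\\ \int(A_{t+1}-A_t)(u_t-A_t),&t\le-1.\end{cases} \tag{10}$$

Define $T^m_t$ in the same way with $M$ and $\hat M$. For $t\geq1$ these are *recrossing volumes*. They measure the orbits that cross the uncoupled reference orbit at step $t$ but leave the strip on the side they came from.

**Theorem 2.** *Under the assumptions of Theorem 1,*

$$\Phi=\Delta W+\sum_{t\in\mathbb Z}\left(T^a_t-T^m_t\right). \tag{11}$$

*Truncation to $|t|\le n$ causes an error of at most $Ce^{-\kappa n}$. Moreover,*

$$|\Phi-\Delta W|\le C\xi^2\log(1/|\xi|). \tag{12}$$

*Both estimates are uniform in $U_2$ and $d$.*

*Proof. Size of the terms.* Let $c\in\{a,m\}$ and $Z_t(y)=\sum_sG^{[t]}_{ts}\,g(c_s,y_s)$. For $t\geq1$, Lemma 2 in Appendix A gives $\|X^{[t]}(c_{t-1}+r;y)-c\|_\infty\le C(|r|+|\xi|)$. Linearizing Eq. (2) about $c$ then yields, uniformly in $t$ and $y$,

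$$X^{[t]}_t(c_{t-1}+r;y)=c_t+G^{[t]}_{tt}\,r-\xi Z_t+O(r^2+\xi^2), \tag{13}$$

$$R_y(c_0+r)=(r+\xi Z_0)/G_{00}+O(r^2+\xi^2). \tag{14}$$

The second line uses the first for $t=\pm1$, together with $Z_0=G_{00}[g(c_0,y_0)+Z_1+Z_{-1}]$.

There is no recrossing with $x_{t-1}\notin J_{t-1}$. For example, suppose $x_{t-1}$ lies above $J_{t-1}$ and $u_t=1$. The maximum principle then gives $x_t\ge X_t^{[t]}(\max J_{t-1};y)>c_t$.

For $x_{t-1}\in J_{t-1}$, Eqs. (9) and (13) and the slope bounds in Lemma 1(d) confine the integrand of $T^c_t$ to

$$|x_{t-1}-c_{t-1}|\le C|\xi|,\qquad|x_t-c_t|\le C|\xi|.$$

The same holds in mirror form for $t\le-1$. For $t=0$ the integrand requires $x_0$ to lie between $c_0$ and $\hat c_0$, and $x_1-X_1$ to lie between $0$ and $R_y(x_0)=O(\xi)$. Hence $|T_t^c|\le C\xi^2$ for all $t$.

*Telescoping.* Put $B_t=A_t-M_t$. Equations (7) and (8) and Lemma 1(e) give $1_E=(\hat A-\hat M)(u_1+u_{-1}-1)$. Therefore

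$$\Phi=T_0^a-T_0^m+\int B_0(u_1-M_1)+\int B_0(u_{-1}-M_{-1})+k_0, \tag{15}$$

where $k_0=\int B_0(M_1+M_{-1}-1)$.

For $t\ge0$ let $I_t=\int B_t(u_{t+1}-M_{t+1})$. Its integrand vanishes unless $x_{t+1}\in J_{t+1}$, so $|I_t|\le Ce^{-\kappa t}$. Since indicators equal their squares,

$$(A_{t-1}-A_t)(u_t-A_t)-(M_{t-1}-M_t)(u_t-M_t)=B_{t-1}(u_t-M_t)-B_t(u_t-1+A_{t-1}).$$

Where $B_t=1$ we have $u_t=u_{t+1}$. Integration thus gives, for $t\ge1$,

$$T_t^a-T_t^m=I_{t-1}-I_t-k_t,\qquad k_t=\int B_t(M_{t+1}+A_{t-1}-1). \tag{16}$$

To evaluate $k_t$, eliminate $x_{t+1}$ by Eq. (2) and integrate over $x_{t-1}$. This leaves $N+\xi g-m_{t+1}-a_{t-1}$, and $g$ averages to zero over $y_t$. The same computation applies to $k_0$:

$$k_t=\int_{a_t}^{m_t}\big(N(s)-m_{t+1}-a_{t-1}\big)ds,\qquad k_0=\int_{a_0}^{m_0}\big(N(s)-m_1-m_{-1}\big)ds.$$

Negative $t$ is treated in mirror form.

Each $k_t$ is the change of $S$ when $x_t$ is raised from $a_t$ to $m_t$, with the sites raised one by one from the outside inwards. Hence $\sum_{|t|\le n}k_t=\Delta W+O(e^{-\kappa n})$. Summing Eq. (16) and its mirror and inserting into Eq. (15) proves Eq. (11) with the stated error. Choosing $e^{-\kappa n}\approx\xi^2$ gives Eq. (12). ∎

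It is essential that the barrier adapts to the coupling. For the 4D standard map, the unadapted product barrier has flux

$$\iint[R(x)+\xi g(x,y)]_+\,dx\,dy\ \ge\ \Delta W+\frac{(1-b_0+a_0)|\xi|}{2\pi^2},$$

where $R=0$ outside the principal gap and Jensen's inequality is used inside it. The excess is then of first order in $\xi$.

### B. Dependence on coupling

Let $y^0$ be the orbit of the uncoupled transverse map $f_2$, with initial condition uniformly distributed on $\mathbb T^{2d}$. Its force correlations along $c$ are

$$\Gamma^c_{rs}=\big\langle g(c_r,y_r^0)\,g(c_s,y_s^0)\big\rangle .$$

**Theorem 3.** *For every $d$ and $U_2$ there is $\beta>0$ such that*

$$\Phi=\Delta W+\Phi_2\,\xi^2+O(|\xi|^{2+\beta}),\qquad \Phi_2=\frac12\sum_{r,s}\left(G^a_{rs}\Gamma^a_{rs}-G^m_{rs}\Gamma^m_{rs}\right), \tag{17}$$

*where $G^c=H(c)^{-1}$. The sum converges absolutely. Here $\beta$ and the error constant may depend on $U_2$ and $W$.*

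*Proof.* We evaluate each $T^c_t$ in the coordinates of its own time step. Let $y^0$ be the uncoupled orbit with the same $\eta$ at that step. For some $L\ge e^{2\kappa}$, Eq. (3) gives $|y_s-y^0_s|\le|\xi|L^{|s-t|+1}$. Therefore

$$|Z_t(y)-Z_t(y^0)|\le C\sum_{k\ge0}e^{-\kappa k}\min(1,|\xi|L^{k+1})\le C|\xi|^{\beta'},\qquad\beta'=\kappa/\log L .$$

The quantity $Z_t(y^0)$ depends on $\eta$ only.

For fixed $\eta$, the integrand of $T^c_t$ is supported in a box of side $O(\xi)$. Replacing Eqs. (13) and (14) by their linear parts with $Z_t(y^0)$ moves its boundaries by $O(|\xi|^{1+\beta'})$. This changes the area by $O(|\xi|^{2+\beta'})$.

For $t\ne0$, what remains is a right triangle with legs $|\xi Z_t|$ and $|\xi Z_t|/G^{[t]}_{tt}$. For $t=0$, the signed area is $\int_{-\xi Z_0}^0(r+\xi Z_0)\,dr/G_{00}$. In both cases, uniformly in $t$,

$$T_t^c=\frac{\xi^2}{2}\,\frac{\langle Z_t(y^0)^2\rangle}{G^{[t]}_{tt}}+O(|\xi|^{2+\beta'}). \tag{18}$$

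The Schur complement identity gives, for $t\ge1$,

$$G^{[t]}_{rt}G^{[t]}_{ts}/G^{[t]}_{tt}=(G^{[t]}-G^{[t+1]})_{rs},$$

with all matrices extended by zero. The mirror identity holds for $t\le-1$. For $t=0$ the right side is $(G-G^{[1]}-G^{[-1]})_{rs}$. Since $y^0$ is stationary, the leading terms in Eq. (18) with $|t|\le n$ add up to

$$\frac{\xi^2}2\sum_{r,s}\big(G-G^{[n+1]}-G^{[-n-1]}\big)_{rs}\Gamma^c_{rs}.$$

Now subtract the expressions for $a$ and $m$. The bound $m_t-a_t\le Ce^{-\kappa|t|}$, the resolvent identity, and Lemma 2 give

$$|G^a_{rs}\Gamma^a_{rs}-G^m_{rs}\Gamma^m_{rs}|\le Ce^{-\kappa(|r|+|s|)/4}.$$

The same bound holds for the half-line inverses, which therefore contribute $O(e^{-\kappa n/2})$. Choosing $e^{-\kappa n}\approx\xi^6$ in Theorem 2 proves the claim for any $\beta<\beta'$. ∎

No mixing property of $f_2$ is needed. For the 4D standard map with $K_2=0$, the angles at two different times are independent and uniform. Hence $\Gamma^c_{rs}=\delta_{rs}/8\pi^2$ and

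$$\Phi_2=\frac1{16\pi^2}\sum_t\left(G^a_{tt}-G^m_{tt}\right). \tag{19}$$

This expresses the quadratic law found numerically in Ref. [4] in terms of the 2D map alone. Equation (17) extends that law to all $K_2$.

## V. Cantorus-NHIM and periodic NHIMs

It remains to identify $\Phi$ with the flux of Ref. [4] where that flux is defined. Let $d\eta$ be the volume form in $(q_2,p_2)$. The forms

$$\alpha=p_1\,dq_1\wedge d\eta,\qquad\lambda=\big(\tfrac12p_1^2-V(q+p)\big)d\eta$$

satisfy $f^*\alpha-\alpha=d\lambda$. We define $\Lambda_c$ by Eq. (6) for every $c$ covered by Lemma 1(a). When it is a graph over $\mathbb T^{2d}$, we put $\mathcal A(c)=\int_{\Lambda_c}\lambda$. In this section constants may depend on $U_2$ and $W$.

**Theorem 4.** *Suppose $\|Df_2^t\|\le Ce^{\omega|t|}$ with $\omega<\kappa$, as is the case for $U_2=0$. For sufficiently small $\xi$, the sets $\Lambda_c$ are Lipschitz graphs over $\mathbb T^{2d}$, and*

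$$\Phi=\sum_{t\in\mathbb Z}\big[\mathcal A(\sigma^tm)-\mathcal A(\sigma^ta)\big]. \tag{20}$$

*There are also $\delta_1,\beta>0$ with the following property. Let $a',m'$ be periodic orbits of the 2D map with the same large period $n$ and the same winding number. Suppose they lie within $\delta_1$ of $a$ and $m$, respectively, for $|t|\le n/2+1$. Then*

$$\sum_{t=0}^{n-1}\big[\mathcal A(\sigma^tm')-\mathcal A(\sigma^ta')\big]=\Phi+O(e^{-\beta n}). \tag{21}$$

By the uniqueness in Lemma 1(a), any invariant graphs close to the uncoupled products coincide with the $\Lambda_c$. Thus $\bigcup_{c\in\mathcal K}\Lambda_c$ is the cantorus-NHIM, and the left side of Eq. (21) is the periodic flux formula of Ref. [4].

*Proof. Graphs.* Fix $\omega<\omega'<\kappa$ and use the norm $\|x\|=\sup_te^{-\omega'|t|}|x_t|$. Group the steps of Eq. (3) into long blocks. For small $\xi$ and any prescribed $x$, the derivative of $k$ steps is then at most $Ce^{\omega''k}$ for some $\omega''<\omega'$. Consequently

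$$\|Y(x,\eta)-Y(x',\eta')\|\le C\big(|\eta-\eta'|+|\xi|\,\|x-x'\|\big).$$

Together with Eq. (4), this makes $x\mapsto\hat c(Y(x,\eta))$ a contraction. Its fixed point is Lipschitz in $\eta$, so $\Lambda_c$ is a Lipschitz graph.

Suppose $c$ and $c'$ have bounded increments and are $\delta$-close for $|t|\le k$. By Eq. (5), the two contractions differ by at most $Ce^{-\omega'k}$. The two graphs are therefore this close, and

$$|\mathcal A(c)-\mathcal A(c')|\le Ce^{-\omega'k}. \tag{22}$$

*Flux.* Apply the same contraction argument to $X^{[t+1]}$. For $t\ge0$, the orbits that stay in $J$ from time $t$ on form a graph over $(x_t,\eta)$, with a Lipschitz constant independent of $t$. By Eq. (9) and continuity, $u_{t+1}=1$ exactly above this graph. The mirror statements hold in backward time.

At time 0, both graphs can be written over $(x_0,y_0,y_1)$, since these variables determine $y_{-1}$ and $x_1+x_{-1}$. By Lemma 1(e) they meet exactly in $\Lambda_a$, $\Lambda_m$, and $\Lambda_b$. Their vertical separation is $R(x_0)+O(\xi)$. Thus $E$ is the region between a stable piece $\Sigma^s$ below and an unstable piece $\Sigma^u$ above, both with boundary $\Lambda_m-\Lambda_a$.

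The map $f$ preserves the orientation of the $\Lambda_c$, because the map it induces on $\mathbb T^{2d}$ is close to $f_2$. As in Ref. [5], Stokes' theorem gives

$$\Phi=\int_{\Sigma^u}\alpha-\int_{\Sigma^s}\alpha=\sum_{t=-n}^{n-1}\big[\mathcal A(\sigma^tm)-\mathcal A(\sigma^ta)\big]+\int_{f^{-n}\Sigma^u}\alpha-\int_{f^n\Sigma^s}\alpha .$$

Each of the last two domains lies in a uniformly Lipschitz graph, between two boundary components that are $O(e^{-\omega'n})$ apart. These integrals therefore tend to zero, which proves Eq. (20).

*Periodic orbits.* Fix a large window length $\ell$ and then take $\delta_1$ small. Every window of $a'$ or $m'$ of length $\ell$ is then close to a window of $a$ or $m$. Localizing with a partition of unity on the scale $\ell$ produces commutators of size $O(1/\ell)$. Hence both Hessians have inverses of norm at most $2/\gamma$, and Lemma 1(a) applies.

Center the sum in Eq. (21) at $t=0$. For $|t|\le n/4$, use Eq. (22) to compare $a'$ with $a$ and $m'$ with $m$. For the remaining $t$, use it to compare $m'$ with $a'$, and in Eq. (20) to compare $m$ with $a$. This is possible because both pairs are $\delta$-close outside a fixed neighborhood of $t=0$, taken modulo $n$ for the periodic pair. The total error is $O(ne^{-\omega'n/4})$. ∎

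## VI. Summary and outlook

A hyperbolic cantorus with a single turnstile remains a partial barrier under weak coupling to arbitrary transverse dynamics. Its flux is given exactly by Eq. (11) and to second order by Eq. (17). Domination of the transverse dynamics enters only in making the invariant sets manifolds, in which case the flux agrees with that of Ref. [4].

Several questions remain. We have not evaluated $\xi_0$ at $K_1=1.75$ and do not claim that it reaches the value $0.05$ used in Ref. [4]. For large $K_1$, Appendix B gives an explicit range for Theorem 1 that includes strong coupling. We do not know whether the logarithm in the uniform bound (12) is necessary. Finally, all results concern the global flux, and a corresponding theory of the local flux along a resonance channel is open.

## Appendix A: Green functions and continuation

**Lemma 2.** *Let $\tilde H$ be a symmetric tridiagonal operator on an interval of $\mathbb Z$, with bounded diagonal and off-diagonal entries $-1$. If $\|\tilde H^{-1}\|\le4/\gamma$, then $|\tilde H^{-1}_{st}|\le Ce^{-\kappa|s-t|}$. If also $\tilde H>0$, all entries of $\tilde H^{-1}$ are positive, and its diagonal is bounded away from zero.*

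*Proof.* We use the Combes–Thomas argument. Conjugation with the weight $e^{\kappa\min(|t-s|,k)}$ changes $\tilde H$ by at most $2(e^\kappa-1)$ in norm. Choose $\kappa$ so that this is below $\gamma/8$, and let $k\to\infty$.

If $\tilde H>0$, then for large $\mu$ the operator $1-\tilde H/\mu$ has nonnegative entries and norm below 1. The Neumann series gives positivity and $\tilde H^{-1}_{tt}\ge1/\mu$. ∎

In particular, $\tilde H^{-1}$ also inverts $\tilde H$ on bounded sequences. We apply this to the difference of two solutions of Eq. (2). By the mean value theorem it solves a linear equation with diagonal $N'(\zeta_t)+\xi\partial_xg(\zeta_t,y_t)$, where $\zeta_t$ lies between the two solutions.

*Proof of Lemma 1.* (a) For small $\delta$ and then small $\xi_0$, the map

$$v\mapsto-H(c)^{-1}\big[N(c+v)-N(c)-N'(c)v+\xi g(c+v,y)\big]$$

is a contraction on $\|v\|_\infty\le\delta$. Its fixed point is $O(\xi)$. Lemma 2 applied to the difference equation gives Eq. (4).

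For Eq. (5), cut the difference off outside $|t|\le k$, and extend its operator there by $H(c)$. The source terms are then bounded and located at $|t|=k$ and $|t|=k+1$.

(b) Let $c<c'$ be leaves. By uniqueness, $c'_t-c_t>\delta$ at some site, and at all such sites $\hat c'_t>\hat c_t$. On each maximal interval of the remaining sites, the operator for $\hat c'-\hat c$ is close to a restriction of $H(c)$ and hence positive. Lemma 2 gives $\hat c'>\hat c$ there as well. The decay of $\hat b-\hat a$ follows from Lemma 2 on the two half-lines.

(c) Let $w^c=H(c)^{-1}\mathbf 1$ for $c=a,b$. Its entries lie between two positive constants. Put

$$J_t=[a_t-\delta'w_t^a,\ b_t+\delta'w_t^b],\qquad \xi_0\ll\delta'\ll\delta .$$

By (H2), the half-line operators for differences in $J$ are $\ge\gamma/2$. Lemma 2 then gives the maximum principle.

(d) Let $F_t(x)=N(x_t)+\xi g(x_t,y_t)-x_{t+1}-x_{t-1}$. On the upper and lower edges of $J$ we have $F_t=\pm\delta'+O(\delta'^2+|\xi|)$. For large $\mu$, the iteration $x\mapsto x-F(x)/\mu$ with fixed boundary value therefore preserves order and maps $J$ into itself. Started from an edge, it converges monotonically to a solution.

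Uniqueness and monotonicity follow from (c), and continuity follows from uniqueness and compactness. The derivative $\partial_sX^{[t]}_t$ is a diagonal entry of the half-line Green function along $X^{[t]}$, so Lemma 2 bounds it. The analogue of Eq. (4) holds for $X^{[t]}$ by the same proof. At $\xi=0$ this also constructs $X(s)$, using only (H1) and (H2).

(e) Lemma 2 and the resolvent identity give $\|R_y-R\|_{C^1(J_0)}\le C|\xi|$. For small $\delta'$, the function $R$ has only its three simple zeros in $J_0$. So $R_y$ has exactly three zeros with the same sign pattern. They belong to the solutions $\hat a,\hat m,\hat b$, which lie in $J$. ∎

## Appendix B: Hypotheses for the standard map

Here $N(x)=2x+(K/2\pi)\sin2\pi x$ with $K=K_1$. The purpose of this appendix is only to show that the theorems apply.

**Construction.** We label leaves by $\theta\in\mathbb R$, with each point of $\frac12+\nu\mathbb Z+\mathbb Z$ doubled into $\theta\pm0$. To each label we assign an interval $h(\theta)$, called its box. The endpoints are nondecreasing step functions with $h(\theta+1)=h(\theta)+1$ and $h(-\theta)=-h(\theta)$. We will arrange that:

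- the sequence of boxes $h(\theta+t\nu)$ has a subsolution as lower edge and a supersolution as upper edge;
- $H$ is uniformly positive on it.

Monotone iteration then gives a unique solution $c(\theta)$ in these boxes, continuous and nondecreasing in the label. Distinct labels give distinct solutions, because their boxes surround different integers at some time. Ordered solutions that touch coincide, so the order is strict. This is a cantorus satisfying (H1), with $a=c(\frac12-0)$ and $b=c(\frac12+0)$.

The symmetry $x_t\mapsto1-x_{-t}$ exchanges $a$ and $b$, so $R(1-s)=-R(s)$. Also $R'=N'-\rho_+-\rho_-$, where $\rho_\pm=\partial_sX_{\pm1}$. For (H3) it suffices to show that $R>0$ on $(a_0,\frac12)$ and $R'(\frac12)<0$.

**The case $K>2\pi$.** Choose $r<\frac14$ with $K\sin2\pi r\ge2\pi$, and let $h(\theta)=[-r,r]$ for $|\theta|<\frac12$. The box centers have second differences at most 1 in modulus, which gives the edge conditions. On the boxes $N'>2$. For $t\ne0$, the points $a_t$ and $b_t$ lie in the same box. Hence (H2) holds and $0<\rho_\pm<1$.

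It follows that $R'>0$ on $[a_0,\frac14]$ and $R'(\frac12)<0$. Finally, $R(\frac12-v)\ge(K/2\pi)\sin2\pi v-2v>0$ for $0<v\le\frac14$.

**The case $K=1.75$, $\frac38<\nu<\frac25$.** Put

$$\theta_1=4\nu-\tfrac32,\quad\theta_2=\tfrac12-\nu,\quad\theta_3=2\nu-\tfrac12,\quad\theta_4=\tfrac32-3\nu,\quad\theta_5=\tfrac12 .$$

Define cells $\Theta_0=(-\theta_1,\theta_1)$ and $\Theta_j=(\theta_j,\theta_{j+1})$ for $j=1,\dots,4$. The boxes are given in the table.

| Cell | Box | $\theta+\nu$ in | $\theta-\nu$ in | Range of $x_{t+1}+x_{t-1}$ | $N(\text{box})$ contains | $N'\ge$ |
|---|---|---|---|---|---|---|
| $\Theta_0$ | [−0.011, 0.011] | $\Theta_4$ | $-\Theta_4$ | [−0.037, 0.037] | [−0.041, 0.041] | 3.73 |
| $\Theta_1$ | [0.004, 0.022] | $\Theta_4$ | $-\Theta_3$ | [0.022, 0.079] | [0.016, 0.082] | 3.73 |
| $\Theta_2$ | [0.149, 0.171] | $1-\Theta_4$ | $-\Theta_2$ | [0.523, 0.582] | [0.5224, 0.586] | 2.83 |
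| $\Theta_3$ | [0.227, 0.247] | $1-\Theta_3$ | $-\Theta_1$ | [0.731, 0.769] | [0.730, 0.772] | 2.03 |
| $\Theta_4$ | [0.269, 0.306] | $1-\Theta_2$ | $\Theta_0\cup\Theta_1$ | [0.818, 0.873] | [0.815, 0.8734] | 1.39 |

The function $N$ is increasing and the sixth column contains the fifth, so the edge conditions hold. Set $w=1$ on $\pm\Theta_4$ modulo 1 and $w=0.6$ elsewhere. The table gives $N'(x_t)w_t>w_{t+1}+w_{t-1}$ with a uniform margin. Such a positive supersolution implies that $H$ is uniformly positive on the boxes.

Now let $a\le x\le b$. At $t=1,2,3,4$ the label $\frac12+t\nu$ is, modulo 1, the cell boundary $-\theta_2,\theta_3,-\theta_4,\theta_1$. There $N'(x_t)\ge2.83,\ 2.03,\ 1.39,\ 3.73$, respectively. For $t\ge5$ the label is interior to a cell, with $w_5=1$ and $w_6=0.6$. Replace the first weights by

$$(w_0,\dots,w_4)=(3.35,\ 1.85,\ 1.85,\ 1.9,\ 0.78).$$

The inequality $N'(x_t)w_t>w_{t+1}+w_{t-1}$ then holds with a uniform margin for all $t\ge1$. With the symmetry, this proves (H2) and $\rho_\pm\le w_1/w_0<0.56$. In the other direction, $N'\le3.75$ gives $\rho_\pm\ge1/(3.75-1/3.75)>0.287$.

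On $[a_0,0.33]$ we have $N'>1.15$, so $R'>0$. For $0<v\le0.17$,

$$R(\tfrac12-v)\ge(K/2\pi)\sin2\pi v-1.426\,v>0,$$

because the right side is concave, vanishes at $v=0$, and exceeds $0.001$ at $v=0.17$. Also $R'(\frac12)<0.25-0.574<0$. This proves (H3).

**Identification with the minimizing cantorus.** Let $\varphi$ be the map of Sec. III C at $\xi=0$, and put

$$Q(x,x')=\int_{\varphi(x)}^{x'}\big(\varphi^{-1}(s)-x\big)ds\ge0 .$$

Let $P\ge0$ be periodic, equal to $\int_{a_0}^sR$ in the principal gap and zero elsewhere. Differentiation shows that $S=\sum_t[Q(x_t,x_{t+1})+P(x_t)]$ up to boundary terms and constants. Every summand vanishes on a leaf. The leaves therefore minimize the action, and $\mathcal K$ is the Aubry–Mather set with rotation number $\nu$.

**Strong coupling.** For the 4D standard map with $K_1>\sqrt2\,(2\pi+|\xi|)$, take $r=\frac18$ above. The edge conditions and the positivity then hold for Eq. (2) with every forcing. So the ordered leaves, the gap-filling sequences, and the maximum principle are obtained directly in the boxes. The proof of Theorem 1 uses only these ingredients. It therefore holds in this whole range, for every irrational $\nu$ and every $K_2$.
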